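\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{{\bf Extensions of vertex operator algebras and commutative
algebras: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra whose modules form a vertex
tensor category. Huang, Kirillov and Lepowsky showed that extensions
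of $V$ correspond to commutative associative algebras with trivial
twist in this category. We give a short, self-contained proof. The
Jacobi identity is obtained by gluing two functions of one complex
variable, defined on overlapping half-planes, and applying the residue
theorem.
\end{abstract}

\section{Introduction}

Many vertex operator algebras, among them the moonshine module
\cite{FLM}, are built from a smaller algebra $V$ by defining vertex
operators on a $V$-module containing $V$. The hard point in such a
construction is the Jacobi identity.

Suppose that the category $\cC$ of $V$-modules carries the vertex
tensor category structure of Huang and Lepowsky (\cite{HL}, \cite{H1},
\cite{H4}). The problem can then be moved into $\cC$. By a theorem of
Huang, Kirillov and Lepowsky \cite{HKL}, whose formulation goes back
to Kirillov and Ostrik \cite{KO}, an extension of $V$ is the same
thing as a commutative associative algebra in $\cC$ with injective
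unit and trivial twist. Versions for superalgebras and for direct
limits, built on \cite{HKL}, appear in \cite{CKL}, \cite{CKM} and
\cite{CMY}.

The proof in \cite{HKL} first translates the axioms of an algebra into
associativity and skew-symmetry for an intertwining operator. It then
obtains the Jacobi identity by quoting two results of Huang. One says
that associativity and skew-symmetry give commutativity, in the sense
of analytic continuation \cite{H2}. The other says that associativity
and commutativity give rationality \cite[Proposition 1.7]{H3}. This
second result is deduced from the generalized rationality theorem for
intertwining operator algebras, a theorem about multivalued functions
of two variables.

In the present paper both results are replaced by a one-page argument.
The Jacobi identity says that three Laurent series are expansions of
one holomorphic function on $\C\setminus\{0,1\}$. One of these series
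is $\langle w',Y(v,1)Y(u,z)w\rangle$, which converges for $0<|z|<1$.
If we move the origin to the midpoint of the positions of $u$ and $w$,
this disc becomes the half-plane $\re z<1$. Associativity supplies the
half-plane $\re z>1/2$. The two half-planes cover $\C$ and have
connected intersection, so they define the required function. We need
no multivalued continuation or monodromy, and we do not have to prove
commutativity or rationality first. The rest is a translation of three
axioms, carried out once for both directions. We obtain the main
theorem of \cite{HKL} (Theorem 3.2 there), together with its general
form and its counterpart for modules (Remark 3.3 and Theorem 3.4
there).

Several ingredients are borrowed. Huang \cite[Proposition 1.7]{H3}
identified the convergence of
$\langle w',Y(v,z_1)Y(u,z_2)e^{z_3L(-1)}w\rangle$ as the relevant
analytic input. Enlarging a domain of convergence by placing two
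points symmetrically about the origin is the idea behind the radial
coordinate of conformal field theory \cite[Section 5.2]{PRER}. The use
of skew-symmetry to exchange two vectors in an iterate is classical
(\cite{FHL}, \cite{L}). What is new here, to our knowledge, is the
proof by two half-planes.

Section 2 states the hypothesis on $\cC$ in the form in which we use
it. Section 3 contains the theorems and their proofs. The Appendix
recalls, with proof, the standard residue form of the Jacobi identity.

\section{Review of the vertex tensor category structure}

Vertex operator algebras, modules and intertwining operators are as in
\cite{FHL} and \cite{HL}. A module $W$ is graded by the eigenvalues of
$L(0)$, called weights. Its weight spaces $W_{(n)}$ are finite
dimensional, and the real parts of its weights are bounded below. We
write $W'$ for the graded dual and $Y_W$ for the action of $V$ on $W$.
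The letters $x,y,x_i$ are formal variables, and binomials are expanded
in nonnegative powers of the second summand. Powers of a positive real
number are taken with the real logarithm.

Every intertwining operator $I$ satisfies
\begin{gather}
\langle w',I(w_1,x)w_2\rangle\in\C\,x^{\wt w'-\wt w_1-\wt w_2}
\quad\text{for homogeneous }w',w_1,w_2,\label{hom}\\
e^{yL(-1)}I(w_1,x)e^{-yL(-1)}=I(e^{yL(-1)}w_1,x)=I(w_1,x+y),
\label{trans}
\end{gather}
and $I^{\rm op}(w_2,x)w_1=e^{xL(-1)}I(w_1,e^{\pi i}x)w_2$ is again an
intertwining operator \cite[Section 5.4]{FHL}.

Throughout, as in \cite{HKL}, we assume that the category $\cC$ of
$V$-modules has its natural vertex tensor category structure. We use
only the following parts of this assumption.

\begin{enumerate}
\item[(T1)] There is a canonical intertwining operator
$\cY=\cY_{W_1,W_2}$ of type $\binom{W_1\boxtimes W_2}{W_1\;W_2}$. The
map $f\mapsto f\circ\cY$ is a bijection from
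$\Hom(W_1\boxtimes W_2,W_3)$ to the space of intertwining operators of
type $\binom{W_3}{W_1\,W_2}$. For module maps $f$ and $g$,
\[
(f\boxtimes g)\,\cY(w_1,x)w_2=\cY(fw_1,x)gw_2 .
\]

\item[(T2)] The left unit isomorphism, the braiding and the twist are
given by
\[
l_W\circ\cY_{V,W}=Y_W,\qquad
\cR_{W_1W_2}\circ\cY_{W_1,W_2}=\cY_{W_2,W_1}^{\rm op},\qquad
\theta_W=e^{2\pi iL(0)}.
\]

\item[(T3)] Matrix coefficients of products
$I_1(w_1,z_1)\cdots I_n(w_n,z_n)$ of $n=2$ or $3$ intertwining
operators converge absolutely for $|z_1|>\dots>|z_n|>0$. Those of
iterates $I_1(I_2(w_1,z_0)w_2,z_2)$ converge absolutely for
$|z_2|>|z_0|>0$.

\item[(T4)] For fixed real numbers $r_1>r_2>r_1-r_2>0$, the
associativity isomorphism
$\cA\colon W_1\boxtimes(W_2\boxtimes W_3)\to(W_1\boxtimes W_2)\boxtimes W_3$,
extended to formal completions, acts by
\[
\cY(w_1,r_1)\cY(w_2,r_2)w_3\longmapsto
\cY(\cY(w_1,r_1-r_2)w_2,r_2)w_3 .
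\]
The homogeneous components of the elements on the left span
$W_1\boxtimes(W_2\boxtimes W_3)$.
\end{enumerate}

This description is standard; see also \cite[Section 3.3]{CKM}. We
compare it with \cite[Section 2]{HKL}, where
$\boxtimes=\boxtimes_{P(1)}$. The characterizations of $l_W$ and $\cR$
given there are obtained by putting $x=1$ in (T2). For $r>0$, parallel
transport along the positive real axis identifies
$W_1\boxtimes_{P(r)}W_2$ with $W_1\boxtimes W_2$ and, by its
definition, $w_1\boxtimes_{P(r)}w_2$ with $\cY(w_1,r)w_2$. The map
$\cA$ is defined by applying these identifications to the isomorphism
\[
w_1\boxtimes_{P(r_1)}(w_2\boxtimes_{P(r_2)}w_3)\longmapsto
(w_1\boxtimes_{P(r_1-r_2)}w_2)\boxtimes_{P(r_2)}w_3,
\]
which gives (T4). Finally, (T3) is the convergence through which
tensor products of three and four elements are defined; see also
Conditions 2 and 3 in the Appendix of \cite{HKL}. Our proof does not
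invoke the analytic extensions that those conditions also provide.

\section{The main theorems}

\begin{defn}
A \emph{$\cC$-algebra} is a $V$-module $A$ with a module map
$\mu\colon A\boxtimes A\to A$ and an injective module map
$\iota\colon V\to A$ satisfying the unit, commutativity and
associativity axioms
\[
\mu\circ(\iota\boxtimes 1)=l_A,\qquad \mu\circ\cR=\mu,\qquad
\mu\circ(1\boxtimes\mu)=\mu\circ(\mu\boxtimes 1)\circ\cA .
\]
It is \emph{haploid} if $\dim\Hom(V,A)=1$. An \emph{extension} of $V$
is a vertex operator algebra $A$ with an embedding
$\iota\colon V\to A$ that preserves vertex operators, the vacuum
$\one$ and the conformal element $\omega$. An extension is a
$V$-module by restriction.
\end{defn}

\begin{thm}[Huang--Kirillov--Lepowsky]\label{main}
Let $V$ and $\cC$ be as in Section 2.
\begin{enumerate}
\item[(a)] Extensions of $V$ correspond bijectively to $\cC$-algebras
$A$ with $\theta_A=1_A$. The correspondence preserves the $V$-module
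$A$ and the map $\iota$, and the vertex operator map of the extension
is $Y=\mu\circ\cY$.

\item[(b)] Suppose also that $V$ is simple with $\dim V_{(0)}=1$, that
all $V$-modules are completely reducible with nonnegative real
weights, and that up to isomorphism $V$ is the only irreducible module
with a nonzero vector of weight $0$. Then the extensions with
$\dim A_{(0)}=1$ correspond exactly to the haploid $\cC$-algebras with
$\theta_A=1_A$.
\end{enumerate}
\end{thm}

All the analysis is in the following statement. For Theorem \ref{main}
we need only the case $W=A$, $X=Y$.

\begin{prop}\label{key}
Let $A$ and $W$ be $V$-modules. Let $Y$ and $X$ be intertwining
operators of types $\binom{A}{A\,A}$ and $\binom{W}{A\,W}$ involving
only integral powers of the variable, and suppose that
\begin{equation}\label{skew}
Y(u,x)v=e^{xL(-1)}Y(v,-x)u\qquad(u,v\in A).
\end{equation}
Then the Jacobi identity
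\begin{multline}\label{jacobi}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)X(u,x_1)X(v,x_2)
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)X(v,x_2)X(u,x_1)\\
=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)X(Y(u,x_0)v,x_2)
\end{multline}
holds for all $u,v\in A$ if and only if
\begin{equation}\label{assoc}
\langle w',X(u,r_1)X(v,r_2)w\rangle
=\langle w',X(Y(u,r_1-r_2)v,r_2)w\rangle
\end{equation}
for all $u,v\in A$, $w\in W$ and $w'\in W'$.
\end{prop}

\begin{proof}
For homogeneous $u,v,w,w'$ put $d=\wt w'-\wt u-\wt v-\wt w$ and
\begin{equation}\label{pqs}
\begin{aligned}
p(x)&=\langle w',X(u,x)X(v,1)w\rangle\in\C((x^{-1})),\\
q(x)&=\langle w',X(v,1)X(u,x)w\rangle\in\C((x)),\\
s(y)&=\langle w',X(Y(u,y)v,1)w\rangle\in\C((y)).
\end{aligned}
\end{equation}
By \eqref{hom} the corresponding series in two variables are
homogeneous of degree $d$, so nothing is lost by setting one variable
equal to $1$. They vanish unless $d\in\Z$, which we therefore assume.
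By the residue theorem (Lemma \ref{residue}), the Jacobi identity is
equivalent to the following statement, for all homogeneous vectors:
\begin{itemize}
\item[$(*)$] Some holomorphic function $\varphi$ on
$\C\setminus\{0,1\}$ has the Laurent expansions $p(z)$ on $|z|>1$,
$q(z)$ on $0<|z|<1$, and $s(z-1)$ on $0<|z-1|<1$.
\end{itemize}

By (T3), the three series converge in these regions. After division by
$r_2^d$, equation \eqref{assoc} says that $p(z)$ and $s(z-1)$ agree at
the point $z=r_1/r_2$ of the interval $(1,2)$. Replacing $u$ by
$L(-1)^ku$ differentiates both functions $k$ times. Hence
\eqref{assoc} holds for all vectors if and only if
\begin{equation}\label{ps}
p(z)=s(z-1)\qquad(1<z<2)
\end{equation}
for all homogeneous vectors. Clearly $(*)$ implies \eqref{ps}. We now
assume \eqref{ps} and construct $\varphi$.

\medskip
\emph{Step 1: the half-plane $\re z<1$.} Write
$q(x)=\sum_{k\ge -N}q_kx^k$ with $N\ge0$. By \eqref{trans} and
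homogeneity,
\begin{align*}
S(x_1,x_2,x_3)&:=\langle w',e^{-x_3L(-1)}X(v,x_1)X(u,x_2)
e^{x_3L(-1)}w\rangle\\
&\phantom{:}=\sum_{k\ge-N}q_k(x_1-x_3)^{d-k}(x_2-x_3)^k .
\end{align*}
Here $e^{x_3L(-1)}w=Y_W^{\rm op}(w,x_3)\one$. Also
$w'\circ e^{-x_3L(-1)}$ is a polynomial in $x_3$ with coefficients in
$W'$, because the weights of $W$ are bounded below. So by (T3), $S$
converges absolutely for $|z_1|>|z_2|>|z_3|>0$. The series
\[
H(x_2,x_3):=(x_2-x_3)^NS(1,x_2,x_3)
=\sum_{k\ge-N}q_k(1-x_3)^{d-k}(x_2-x_3)^{k+N}
\]
therefore converges absolutely for $1>|z_2|>|z_3|>0$. It contains no
negative powers of $x_2$ or $x_3$, so by comparison it converges
absolutely whenever $|z_2|<1$ and $|z_3|<1$. In particular, the power
series
\[
H(x,-x)=(2x)^N(1+x)^d\,q\Big(\frac{2x}{1+x}\Big)
\]
converges in the unit disc. The map $\zeta\mapsto z=2\zeta/(1+\zeta)$
fixes $0$ and takes this disc biholomorphically onto the half-plane
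$\re z<1$. Thus
\[
\varphi_1(z)=(2\zeta)^{-N}(1+\zeta)^{-d}H(\zeta,-\zeta)
\]
is holomorphic for $\re z<1$, $z\ne0$, and its Laurent expansion on
$0<|z|<1$ is $q(z)$.

\medskip
\emph{Step 2: the half-plane $\re z>1/2$.} Let $\tilde p$ and
$\tilde s$ be $p$ and $s$ with $u$ and $v$ interchanged. The function
\[
\varphi_2(z)=z^d\,\tilde s\Big(\frac{1-z}{z}\Big)
\]
is holomorphic for $0<|1-z|<|z|$, that is, for $\re z>1/2$, $z\ne1$.
For real $z$ with $1/2<z<1$, homogeneity and \eqref{ps} give
\[
\varphi_1(z)=q(z)=z^d\,\tilde p(1/z)=z^d\,\tilde s(1/z-1)=\varphi_2(z).
\]
By the identity theorem, $\varphi_1=\varphi_2$ on their whole common
domain, the strip $1/2<\re z<1$. Together they define a holomorphic
function $\varphi$ on $\C\setminus\{0,1\}$.

\medskip
\emph{Step 3: the other two expansions.} By \eqref{skew},
\eqref{trans} and homogeneity,
\[
s(y)=\langle w',X(Y(v,-y)u,1+y)w\rangle
=(1+y)^d\,\tilde s\Big(\frac{-y}{1+y}\Big)
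\]
in $\C((y))$. The right side is the Laurent series of
$\varphi_2(1+y)$ at $y=0$. So $\varphi(z)=s(z-1)$ on $0<|z-1|<1$. By
\eqref{ps}, $\varphi(z)=p(z)$ for $1<z<2$, and hence on the connected
region $|z|>1$. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The condition $\theta_A=1_A$ says that the weights of $A$ are
integers, as they are for any extension. So fix a $V$-module $A$ with
integral weights and an injective module map $\iota\colon V\to A$. By
(T1), the formula $Y=\mu\circ\cY$ matches module maps
$\mu\colon A\boxtimes A\to A$ with intertwining operators $Y$ of type
$\binom{A}{A\,A}$. By \eqref{hom}, these involve only integral powers.

Compose the unit and commutativity axioms with $\cY$. By (T1) and
(T2), the unit axiom is equivalent to
\begin{equation}\label{unit}
Y(\iota a,x)=Y_A(a,x)\qquad(a\in V),
\end{equation}
and commutativity is equivalent to \eqref{skew}. Next apply the two
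sides of the associativity axiom to $\cY(u,r_1)\cY(v,r_2)w$. By (T4),
and by (T1) used term by term, the results are $Y(u,r_1)Y(v,r_2)w$ and
$Y(Y(u,r_1-r_2)v,r_2)w$. By the spanning property in (T4),
associativity is therefore equivalent to \eqref{assoc} with $X=Y$.
Proposition \ref{key} now shows that $(A,\mu,\iota)$ is a
$\cC$-algebra if and only if $Y$ satisfies \eqref{unit}, \eqref{skew}
and the Jacobi identity.

The vertex operator map of an extension is an intertwining operator
with these three properties, since skew-symmetry holds in every vertex
operator algebra \cite{FHL}. Conversely, let $Y$ be an intertwining
operator with these properties. We check the remaining axioms for
$(A,Y,\iota\one,\iota\omega)$. By \eqref{unit}, $Y(\iota\one,x)=1_A$
and $Y(\iota\omega,x)=\sum_nL(n)x^{-n-2}$. The grading axioms and the
Virasoro relations thus hold because $A$ is a $V$-module. Lower
truncation and the $L(-1)$-derivative property hold because $Y$ is an
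intertwining operator. By \eqref{skew},
$Y(u,x)\iota\one=e^{xL(-1)}u$, which gives the creation property.
Finally, \eqref{unit} gives $Y(\iota a,x)\iota b=\iota Y_V(a,x)b$ for
$a,b\in V$. So $A$ is an extension of $V$, and by \eqref{unit} it
restricts to the given $V$-module.

(b) Write $A$ as a direct sum of irreducible $V$-modules, and let $m$
be the number of summands isomorphic to $V$. Each of these has a
one-dimensional weight-zero space, and the other summands have none.
So $m=\dim A_{(0)}<\infty$. By Schur's lemma, $m=\dim\Hom(V,A)$ as
well.
\end{proof}

\begin{rema}
By (T1), a module map $f$ between $\cC$-algebras satisfies
$f\circ\mu=\mu\circ(f\boxtimes f)$ exactly when $fY(u,x)v=Y(fu,x)fv$.
So the correspondence also matches homomorphisms.
\end{rema}

For a $\cC$-algebra $A$, the category ${\rm Rep}^0A$ of \cite{KO}
consists of the $V$-modules $W$ with a module map
$\mu_W\colon A\boxtimes W\to W$ such that
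\begin{gather*}
\mu_W\circ(\iota\boxtimes1)=l_W,\qquad
\mu_W\circ\cR_{WA}\circ\cR_{AW}=\mu_W,\\
\mu_W\circ(1\boxtimes\mu_W)=\mu_W\circ(\mu\boxtimes1)\circ\cA .
\end{gather*}
Its morphisms are the module maps commuting with the action of $A$.

\begin{thm}[Huang--Kirillov--Lepowsky]\label{modules}
Let $A$ be an extension of $V$, regarded also as a $\cC$-algebra. Then
$\mu_W\mapsto X=\mu_W\circ\cY$ defines an isomorphism from
${\rm Rep}^0A$ to the category of modules for the vertex operator
algebra $A$.
\end{thm}

\begin{proof}
We translate the three conditions as before. The first says that
$X(\iota a,x)=Y_W(a,x)$ for $a\in V$. By (T2) applied twice, the
second says that $X(u,e^{2\pi i}x)=X(u,x)$, that is, that $X$ involves
only integral powers. The third is \eqref{assoc}. Given the second, it
is equivalent to the Jacobi identity by Proposition \ref{key}. The
intertwining operators $X$ with these three properties are exactly the
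$A$-module structures on $W$ extending its $V$-module structure, since
the other module axioms are inherited as in the preceding proof.
Morphisms correspond by (T1).
\end{proof}

\begin{rema}
Products of three operators enter only in Step 1. There it is enough
to have absolute convergence at the points
$(z_1,z_2,z_3)=(1,1-\varepsilon,1-3\varepsilon)$ for all small
$\varepsilon>0$. These points lie in the region
\[
|z_1|>|z_2|>|z_3|>|z_1-z_3|>|z_2-z_3|>|z_1-z_2|>0
\]
used for the pentagon identity in \cite[Section 2]{HKL}. So the proof
needs no convergence beyond that used in setting up the tensor
category.
\end{rema}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}
\setcounter{equation}{0}
\setcounter{thm}{0}

The following reading of the Jacobi identity is standard (\cite{FLM},
\cite{FHL}). We include its proof for completeness.

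\begin{lem}\label{residue}
Let $Y$ and $X$ be as in Proposition \ref{key}, and let $p,q,s$ be as
in \eqref{pqs}. Then \eqref{jacobi} holds for all $u,v$ if and only if
$(*)$ holds for all homogeneous $u,v,w,w'$.
\end{lem}

\begin{proof}
Apply \eqref{jacobi} to $w$, pair with $w'$ and take the coefficient
of $x_0^{-n-1}x_1^{-m-1}$. By \eqref{hom}, each of the three terms is
a multiple of $x_2^{d+m+n+1}$, so we may put $x_2=1$. The Jacobi
identity becomes
\begin{equation}\label{components}
\Res_x x^m(x-1)^np(x)-\Res_x x^m(-1+x)^nq(x)=\Res_y(1+y)^my^ns(y)
\end{equation}
for all $m,n\in\Z$. If $(*)$ holds, this is the residue theorem for
$z^m(z-1)^n\varphi(z)$ on the disc $|z|\le2$.

Conversely, assume \eqref{components} and choose $M\ge0$ with
$y^Ms(y)\in\C[[y]]$. Taking $n=M$ and all $m$ gives
$(x-1)^Mp(x)=(x-1)^Mq(x)$. This series lies in both $\C((x^{-1}))$ and
$\C((x))$, so it is a Laurent polynomial $g(x)$. The function
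$\varphi(z)=g(z)/(z-1)^M$ then has the expansions $p$ and $q$. By the
residue theorem, \eqref{components} also holds with $s$ replaced by
the expansion of $\varphi$ at $1$. Taking $m=0$ and all $n$ shows that
this expansion is $s$.
\end{proof}

\end{document}
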